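\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\dvol{\,d\mathrm{vol}}
\def\heat{(\partial_t-\Delta_{g(t)})}
\def\e{\varepsilon}
\def\a{\alpha}
\def\R{\mathbb{R}}

\begin{document}

\title[Uniqueness of non-negatively curved Ricci flows]{A short proof of uniqueness for non-negatively curved Ricci flows with metric initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flower, Lee and Schulze that a complete Ricci flow with $\mathrm{sec}\geq 0$ and $|\Rm|\leq \a/t$ is determined by its initial distance function. A single Gronwall inequality treats compact and non-compact manifolds together. No heat kernel bounds or preservation of convexity are needed.
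\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} deforms a Riemannian metric by
\[
\partial_t g(t)=-2\Ric(g(t)).
\]
It can often be started from a metric space, for instance from a non-collapsed three-dimensional Ricci limit space \cite{ST21}. The flow is then smooth for $t>0$, and only its distance functions converge as $t\to0$. Flower, Lee and Schulze recently showed that, for non-negative sectional curvature and scaling invariant curvature bounds, the limit determines the flow. The purpose of this paper is to give a simpler proof of their theorem. All manifolds are connected.

\begin{thm}[{\cite[Theorem 1.1]{FLS26}}]\label{thm:main}
Let $(M,g(t))$ and $(\tilde M,\tilde g(t))$, $t\in(0,T]$, be smooth complete Ricci flows, both of which satisfy
\begin{equation}\label{eqn:adm}
\mathrm{sec}\geq0\qquad\text{and}\qquad |\Rm|\leq \a t^{-1}
\end{equation}
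for some $\a>0$. Write $d_0$ and $\tilde d_0$ for the limits of $d_{g(t)}$ and $d_{\tilde g(t)}$ as $t\to0$. Then every isometry $\Phi:(M,d_0)\to(\tilde M,\tilde d_0)$ is a smooth diffeomorphism, and $\Phi^*\tilde g(t)=g(t)$ for all $t\in(0,T]$.
\end{thm}

\begin{rem}
(a) Neither compactness, orientability nor a lower volume bound is assumed.\\
(b) A second result, \cite[Theorem 1.2]{FLS26}, allows some negative curvature on compact manifolds whose initial data is smooth outside a null set. We do not treat that result here.
\end{rem}

For smooth initial metrics, uniqueness is due to Hamilton \cite{Ham82} on compact manifolds, to Chen--Zhu \cite{CZ06} for complete flows of bounded curvature, and to Lee \cite{Lee25} under the bound $|\Rm|\leq\a t^{-1}$. Flower \cite{Flo26} treated non-collapsed flows with $\mathrm{sec}\geq-1$ and $|\Rm|\leq\a t^{-1}$ whose initial space is uniformly Reifenberg.

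The proof in \cite{FLS26}, the only one known to us, deforms $\Phi$ and $\Phi^{-1}$ into $1$-Lipschitz solutions $F$ and $\tilde F$ of the harmonic map heat flow and then compares volumes. In the non-compact case the volumes carry weights $e^{-u}$ and $e^{-\tilde u}$, and the comparison rests on the pointwise inequality $\tilde u\circ F\geq u$. To obtain it, $u$ and $\tilde u$ are constructed as convex solutions of the heat equation. This requires comparing spherical Busemann functions across times and between the two flows, their linear growth, Gaussian heat kernel bounds, and a local maximum principle to preserve convexity. Our main observation is that the pointwise inequality is unnecessary, so that all of these steps can be omitted.

\medskip

\noindent{\bf Outline of proof.} We first show that every $1$-Lipschitz map between initial spaces is the initial value of a $1$-Lipschitz harmonic map heat flow with Hessian at most $Ct^{-1/2}$. Applied to $\Phi$ and $\Phi^{-1}$, this gives $F$ and $\tilde F$. Applied to the initial distance from a point, it also gives $u$ and $\tilde u$. Let $D(t)$ be the weighted $L^1$ norm of $1-\mathrm{Jac}\,F$, and $E(t)$ that of $\tilde u\circ F-u$, each added to its counterpart for $\tilde F$. The area formula and the heat equation give, respectively,
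\[
D(t)\leq CE(t),\qquad E(t)\leq C\int_0^t \sigma^{-1/2}\big(D(\sigma)+E(\sigma)\big)\,d\sigma .
\]
Since $\sigma^{-1/2}$ is integrable, $D=E=0$, and the theorem follows.

This pair of inequalities is the new ingredient. We also replace the heat kernel smoothing of \cite[\S4.1]{FLS26} by Kirszbraun extension from a net. From \cite{FLS26} we keep the use of $1$-Lipschitz flows in both directions, the weights $e^{-u}$, the evolution equation of $\tilde u\circ F-u$, and the set-up of the smoothing (two different starting times, a retraction and a Nash embedding). Preservation of the Lipschitz bound is an idea of Bamler--Brendle \cite{BB15}; see also Lee--Tam \cite{LT22}. Heat flows of initial distance functions with Hessian of order $t^{-1/2}$ were used, for another purpose, by Deruelle--Schulze--Simon \cite{DSS22}.

In \S2 we collect three classical facts, and in \S3 we discuss the harmonic map heat flow in bounded curvature. In \S4 we start this flow from time zero. Theorem~\ref{thm:main} is proved in \S5.

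\section{Distances and Lipschitz maps}

We call a complete $n$-dimensional Ricci flow on $(0,T]$ \emph{admissible} if it satisfies \eqref{eqn:adm}. The static flow on $\R^n$ is an example. By Shi's estimates \cite{Shi89}, all covariant derivatives of the curvature of an admissible flow are bounded on $[s,T]$, for each $s>0$. Throughout, $C$ denotes a constant that depends only on $n,\a,T$ and may change from line to line.

The first fact is Hamilton's distance estimate, in the form given by Simon--Topping.

\begin{lma}[{\cite[Lemma 3.1]{ST21}}]\label{lma:dist}
For an admissible flow $(M,g(t))$, the limit $d_0=\lim_{t\to0}d_{g(t)}$ exists, induces the topology of $M$, and satisfies
\[
d_{g(t)}\leq d_0\leq d_{g(t)}+C\sqrt t .
\]
\end{lma}

In particular, closed $d_0$-balls are compact. Moreover, the map $\Phi$ in Theorem~\ref{thm:main} is a homeomorphism, so $M$ and $\tilde M$ have the same dimension $n$.

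The second fact is the easy case of a theorem of Lang--Schroeder \cite{LS97}.

\begin{lma}\label{lma:extend}
Let $(M,g)$ be complete with $\mathrm{sec}\geq0$. Every $L$-Lipschitz map $\psi$ from a subset $A\subset M$ to $\R^k$ has an $L$-Lipschitz extension to $M$.
\end{lma}

\begin{proof}
Given $x\notin A$, choose for each $a\in A$ a vector $v_a\in T_xM$ with $\exp_xv_a=a$ and $|v_a|=d(x,a)$. Toponogov's theorem gives $d(a,b)\leq|v_a-v_b|$, so $v_a\mapsto\psi(a)$ is $L$-Lipschitz. By Kirszbraun's theorem \cite{Kir34}, which is the Euclidean case of the lemma, this map extends to $0\in T_xM$. We take the value there as $\psi(x)$. Repeat this along a dense sequence of points and extend by continuity.
\end{proof}

The third fact is the Riemannian convolution of Greene--Wu \cite{GW79}.

\begin{lma}\label{lma:mollify}
Let $(M,g)$ be complete, with the curvature and all its covariant derivatives bounded, and let $L'>L$. Every $L$-Lipschitz map $\psi:M\to\R^k$ is a uniform limit of smooth $L'$-Lipschitz maps, each of which has bounded Hessian.
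\end{lma}

\begin{proof}
Let $\chi$ be a smooth radial probability density supported in the unit ball of $\R^n$, and for small $\delta>0$ put
\[
\psi^\delta(x)=\int_{T_xM}\psi(\exp_x\delta v)\,\chi(v)\,dv .
\]
Then $|\psi^\delta-\psi|\leq L\delta$. If $x$ moves with unit speed and $v$ is parallel, the Jacobi equation shows that $\exp_x\delta v$ has speed at most $1+O(\delta^2)$. Hence $\psi^\delta$ is $L'$-Lipschitz for small $\delta$. To bound its derivatives at $x_0$, lift by $\exp_{x_0}$ to a tangent ball of fixed small radius, on which the lifted metric has smooth bounds independent of $x_0$. There $\psi^\delta-\psi(x_0)$ is the integral of $\psi-\psi(x_0)$ against a smooth kernel whose derivatives are bounded independently of $x_0$.
\end{proof}

\section{Harmonic map heat flow in bounded curvature}

In this section $(M,g(t))$ and $(\tilde M,\tilde g(t))$, $t\in[0,S]$, are complete $n$-dimensional Ricci flows whose curvatures and all their covariant derivatives are bounded up to $t=0$. We consider the equation
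\begin{equation}\label{eqn:HMHF}
\partial_tF=\Delta_{g(t),\tilde g(t)}F:=\operatorname{tr}_{g(t)}\nabla dF .
\end{equation}
A solution is called \emph{$1$-Lipschitz} if $F(\cdot,t)^*\tilde g(t)\leq g(t)$ for all $t$. At a given point we write
\begin{equation}\label{eqn:frames}
dF(e_i)=\lambda_i\tilde e_i,\qquad \lambda_1\geq\dots\geq\lambda_n\geq0,
\end{equation}
with orthonormal bases $\{e_i\}$ and $\{\tilde e_i\}$.

As in \cite{FLS26}, we quote short-time existence and the Bernstein estimates. They go back to Chen--Zhu \cite{CZ06}. The versions below are Theorem 2.1 and Proposition 2.1 of \cite{Lee25}, the latter with arbitrarily large radius.

\begin{lma}\label{lma:standard}
{\rm(a)} There is $\delta>0$, depending only on $n$ and the curvature bound, with the following property. Let $f:(M,g(0))\to(\tilde M,\tilde g(0))$ be smooth and $1$-Lipschitz, with relatively compact image and bounded Hessian. Then \eqref{eqn:HMHF} has a smooth solution on $M\times[0,\min\{\delta,S\}]$ with $F(\cdot,0)=f$ and $|dF|$ bounded.

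{\rm(b)} If both flows satisfy $|\Rm|\leq\a t^{-1}$, then every smooth $1$-Lipschitz solution on $M\times[0,S']$, $S'\leq S$, satisfies $|\nabla^kdF|\leq C(n,\a,k)\,t^{-k/2}$ for all $k\geq1$.
\end{lma}

The next lemma is the argument of \cite{BB15} on a complete manifold.

\begin{lma}\label{lma:lip}
Suppose that both flows satisfy \eqref{eqn:adm}. Then every $f$ as in Lemma~\ref{lma:standard}(a) is the initial value of a $1$-Lipschitz solution of \eqref{eqn:HMHF} on $M\times[0,S]$, and
\begin{equation}\label{eqn:move}
d_{\tilde g(t)}\big(F(x,t),f(x)\big)\leq C\sqrt t .
\end{equation}
\end{lma}

\begin{proof}
Let $F$ be the short-time solution and put $\varphi=\lambda_1^2$. At a given point, extend $e_1$ to a local unit field $X$, by radial parallel transport in space and by $\partial_tX=\Ric(X)$ in time. Put $\xi=dF(X)$. The smooth function $|\xi|^2$ touches $\varphi$ from below at the point. There $\nabla X=0$ and $\Delta X=0$, so the Bochner formula and $\mathrm{sec}(\tilde g)\geq0$ give
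\begin{equation}\label{eqn:bochner}
\begin{split}
\heat|\xi|^2&=-2|\nabla\xi|^2+2\sum_k(\lambda_k^2-1)\,\widetilde{\Rm}(\xi,\tilde e_k,\tilde e_k,\xi)\\
&\leq2(\varphi-1)\,\widetilde{\Ric}(\xi,\xi)\leq A(\varphi-1)_+
\end{split}
\end{equation}
for some constant $A$ independent of the point.

Lemma~\ref{lma:mollify}, applied to a distance function of $g(0)$, provides a smooth proper function $\rho\geq1$ with bounded gradient and Hessian. Since $\Ric$ and $\nabla\Ric$ are bounded, we may increase $A$ so that $|\Delta_{g(t)}\rho|<A$ for all $t$. For $\e>0$, the function $\varphi-1-\e e^{2At}\rho$ is negative at $t=0$ and outside a compact set. At a first zero, \eqref{eqn:bochner} would give
\[
0\leq A(\varphi-1)-\e e^{2At}(2A\rho-\Delta\rho)=\e e^{2At}(\Delta\rho-A\rho)<0 .
\]
So there is no zero, and letting $\e\to0$ shows that $F$ is $1$-Lipschitz.

Lemma~\ref{lma:standard}(b) now gives $|\partial_tF|\leq Ct^{-1/2}$. As $\tilde g(t)$ is non-increasing, this integrates to \eqref{eqn:move}. Thus each $F(\cdot,t)$ again satisfies the hypotheses of Lemma~\ref{lma:standard}(a), and we reach time $S$ in finitely many steps of length $\delta$.
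\end{proof}

\section{Flowing a Lipschitz map between the initial spaces}

In this section $(M,g(t))$ and $(\tilde M,\tilde g(t))$ are admissible, and $\Psi:(M,d_0)\to(\tilde M,\tilde d_0)$ is any $1$-Lipschitz map. At positive times, Lemma~\ref{lma:dist} only shows that $\Psi$ is $1$-Lipschitz up to an additive error. On a net, this error becomes multiplicative.

\begin{lma}\label{lma:approx}
Let $0<\tau<\min\{1,T\}$ and let $K\subset M$ be compact. There are $s\in(0,\tau)$ and a smooth $(1+\tau)$-Lipschitz map $f:(M,g(s))\to(\tilde M,\tilde g(\tau))$, with relatively compact image and bounded Hessian, such that $d_{\tilde g(\tau)}(f,\Psi)\leq\tau$ on $K$.
\end{lma}

\begin{proof}
Equip $\tilde M$ with the metric $\tilde g(\tau)$. By Cheeger--Gromoll \cite{CG72} and Sharafutdinov \cite{Sha77} (see also \cite{Yim88}), a complete manifold with $\mathrm{sec}\geq0$ is exhausted by compact sets onto each of which it has a $1$-Lipschitz retraction. Let $P:\tilde M\to Z$ be such a retraction with $Z\supset\Psi(K)$. If $\tilde M$ is compact, we take $P=\mathrm{id}$.

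Embed $\tilde M$ isometrically in some $\R^k$ by Nash's theorem \cite{Nas56}. Let $\pi$ be the normal projection onto a relatively compact open part of $\tilde M$ containing $Z$. Fix $\theta\in(0,\tau/2)$ so small that $\pi$ is smooth, with $\|d\pi\|\leq\sqrt{1+\tau}$, on the closed $\theta$-neighbourhood of $Z$ in $\R^k$.

By Lemma~\ref{lma:dist}, the map $\psi=P\circ\Psi:M\to Z\subset\R^k$ satisfies
\[
|\psi(x)-\psi(y)|\leq d_0(x,y)\leq d_{g(s)}(x,y)+C\sqrt s
\]
for every $s\in(0,\tau)$. So it is $(1+Cs^{1/4})$-Lipschitz on a maximal $s^{1/4}$-separated subset of $(M,g(s))$. Let $\psi_1$ be the extension from this subset given by Lemma~\ref{lma:extend}. Every point is within $s^{1/4}$ of the subset, so $|\psi_1-\psi|\leq Cs^{1/4}$.

For small $s$, Lemma~\ref{lma:mollify} therefore gives a smooth $\sqrt{1+\tau}$-Lipschitz map $\psi_2:(M,g(s))\to\R^k$ with bounded Hessian and $|\psi_2-\psi|\leq\theta$. Put $f=\pi\circ\psi_2$. Projecting the segment from $\psi(x)$ to $\psi_2(x)$ shows that $d_{\tilde g(\tau)}(f,\psi)\leq2\theta<\tau$, and $\psi=\Psi$ on $K$. The other properties of $f$ follow from the chain rule and the compactness of the $\theta$-neighbourhood.
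\end{proof}

\begin{prop}\label{prop:flow}
There is a smooth $1$-Lipschitz solution $F$ of \eqref{eqn:HMHF} on $M\times(0,T)$ such that
\begin{equation}\label{eqn:flow}
|\nabla dF|\leq Ct^{-1/2},\qquad \tilde d_0\big(F(x,t),\Psi(x)\big)\leq C\sqrt t .
\end{equation}
\end{prop}

\begin{proof}
Take $\tau_i\to0$ and a compact exhaustion $K_i$ of $M$, and let $s_i,f_i$ be given by Lemma~\ref{lma:approx}. With $\Lambda_i=(1+\tau_i)^2$, the Ricci flows
\[
g_i(t)=\Lambda_i\,g(s_i+\Lambda_i^{-1}t),\qquad \tilde g_i(t)=\tilde g(\tau_i+t),\qquad t\in[0,T-\tau_i],
\]
are as in \S3 and satisfy \eqref{eqn:adm}. The map $f_i$ is $1$-Lipschitz from $g_i(0)$ to $\tilde g_i(0)$, so Lemma~\ref{lma:lip} gives a $1$-Lipschitz solution $F_i$ starting from it. By \eqref{eqn:move} and Lemma~\ref{lma:dist},
\[
\tilde d_0\big(F_i(x,t),\Psi(x)\big)\leq\tau_i+C\sqrt{\tau_i+t}\qquad\text{for }x\in K_i .
\]
On each compact subset of $M\times(0,T)$, the maps $F_i$ thus take values in a fixed compact set, and their derivatives are bounded by Lemma~\ref{lma:standard}(b) and the equation. Since $g_i\to g$ and $\tilde g_i\to\tilde g$ locally smoothly, a subsequence converges locally smoothly to the required $F$.
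\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p\in M$ and put $r=d_0(p,\cdot)$ and $\tilde r=\tilde d_0(\Phi(p),\cdot)$, so that $\tilde r\circ\Phi=r$. Let $F$ and $\tilde F$ be given by Proposition~\ref{prop:flow} for $\Phi$ and $\Phi^{-1}$. Apply the same proposition to $(r,0,\dots,0):M\to\R^n$. The first component of the resulting flow is a function $u$ on $M\times(0,T)$ with
\begin{equation}\label{eqn:u}
\partial_tu=\Delta u,\qquad|\nabla u|\leq1,\qquad|\nabla^2u|\leq Ct^{-1/2},\qquad|u-r|\leq C\sqrt t .
\end{equation}
In the same way $\tilde r$ gives $\tilde u$. In the notation of \eqref{eqn:frames}, define on $M$
\[
J=\lambda_1\cdots\lambda_n\in[0,1],\qquad w=\tilde u\circ F-u,\qquad d\mu_t=e^{-u}\dvol_{g(t)},
\]
where $(\tilde u\circ F)(x,t)=\tilde u(F(x,t),t)$. Define $\tilde J,\tilde w,\tilde\mu_t$ on $\tilde M$ by exchanging the two flows. Every estimate below then has a counterpart on $\tilde M$.

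We have
\begin{equation}\label{eqn:small}
|w|\leq C\sqrt t,\qquad\mu_t(M)\leq C .
\end{equation}
The first bound follows from \eqref{eqn:flow} and \eqref{eqn:u}, because
\[
w=(\tilde u-\tilde r)\circ F+(\tilde r\circ F-\tilde r\circ\Phi)+(r-u).
\]
The second follows from $u\geq d_{g(t)}(p,\cdot)-C$ and Bishop's volume bound. Hence
\begin{align*}
D(t)&=\int_M(1-J)\,d\mu_t+\int_{\tilde M}(1-\tilde J)\,d\tilde\mu_t,\\
E(t)&=\int_M|w|\,d\mu_t+\int_{\tilde M}|\tilde w|\,d\tilde\mu_t
\end{align*}
are bounded non-negative functions on $(0,T)$.

\begin{claim}\label{claim:D}
$D(t)\leq CE(t)$.
\end{claim}

\begin{proof}
By \eqref{eqn:flow} and Lemma~\ref{lma:dist}, setting $F(\cdot,0)=\Phi$ makes $F$ a proper homotopy on $M\times[0,t]$. As $\Phi$ is a homeomorphism, $F(\cdot,t)$ has degree one modulo $2$, and so it is onto. The area formula and the boundedness of $w$ give
\[
\tilde\mu_t(\tilde M)\leq\int_Me^{-\tilde u\circ F}J\dvol_{g(t)}=\int_Me^{-w}J\,d\mu_t\leq\int_M\big(J+C|w|\big)\,d\mu_t .
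\]
That is,
\[
\int_M(1-J)\,d\mu_t\leq\mu_t(M)-\tilde\mu_t(\tilde M)+C\int_M|w|\,d\mu_t .
\]
When we add the same inequality for $\tilde F$, the total masses cancel.
\end{proof}

\begin{claim}\label{claim:E}
$E(t)\leq C\int_0^t\sigma^{-1/2}\big(D(\sigma)+E(\sigma)\big)\,d\sigma$.
\end{claim}

\begin{proof}
Since $u$ and $\tilde u$ solve the heat equation and $F$ solves \eqref{eqn:HMHF}, the chain rule gives
\[
\heat w=\sum_i(1-\lambda_i^2)\,\tilde\nabla^2\tilde u(\tilde e_i,\tilde e_i).
\]
From $J\leq\lambda_i\leq1$ we get $0\leq1-\lambda_i^2\leq2(1-J)$. For $\e>0$ put $w_\e=\sqrt{w^2+\e^2}$, which is a convex $1$-Lipschitz function of $w$. The Hessian bound for $\tilde u$ then gives
\begin{equation}\label{eqn:w}
\heat w_\e\leq\big|\heat w\big|\leq Ct^{-1/2}(1-J).
\end{equation}

For times in a compact interval $[s,s']\subset(0,T)$, the quantities $w$, $\nabla w$, $\Delta w$, $\partial_tw$, $\nabla u$, $\Delta u$ and $\mathrm{scal}$ are bounded, and $d\mu_t$ is dominated by the finite measure $Ce^{-r}\dvol_{g(s)}$. We may therefore differentiate under the integral and, by completeness, integrate by parts. Using $\partial_t\,d\mu_t=-(\Delta u+\mathrm{scal})\,d\mu_t$, then \eqref{eqn:u}, \eqref{eqn:w} and $\mathrm{scal}\geq0$, we obtain
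\begin{align*}
\frac{d}{dt}\int_Mw_\e\,d\mu_t&=\int_M\Big(\heat w_\e+\big(|\nabla u|^2-2\Delta u-\mathrm{scal}\big)w_\e\Big)\,d\mu_t\\
&\leq Ct^{-1/2}\int_M(1-J+w_\e)\,d\mu_t .
\end{align*}
Integrate from $s$ to $t$, let $\e\to0$, and then let $s\to0$. The term $\int_M|w|\,d\mu_s$ tends to zero by \eqref{eqn:small}. Adding the same inequality for $\tilde w$ proves the claim.
\end{proof}

The two claims give $E(t)\leq C\int_0^t\sigma^{-1/2}E(\sigma)\,d\sigma$. Since $E$ is bounded and $\sigma^{-1/2}$ is integrable, Gronwall's inequality shows that $E\equiv0$ on $(0,T)$. By Claim~\ref{claim:D}, $J\equiv1$. So all $\lambda_i$ equal $1$, and each $F(\cdot,t)$ is a local isometry. Then $\nabla dF=0$, hence $\partial_tF=0$, and \eqref{eqn:flow} forces $F(\cdot,t)=\Phi$.

Thus the bijection $\Phi$ is a smooth local isometry, and hence a diffeomorphism, with $\Phi^*\tilde g(t)=g(t)$ for $t\in(0,T)$. The identity extends to $t=T$ by continuity.
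\end{proof}

\end{document}
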